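\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\gen}[1]{\langle #1\rangle}
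\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Flat completeness of ordered fuzzy sets and Markowsky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed completeness extends to ordered fuzzy sets in two ways: through nets, as Yoneda completeness, and through ideals, as flat completeness. We ask when the two differ only by suprema of finitely generated flat weights. This is shown to be the case for every continuous t-norm, with two generators being enough. For a frame, the question turns out to be whether Markowsky's theorem, that chain complete posets are directed complete, holds in sheaves on the frame. Exact answers are obtained for three classes of frames. For a paracompact Hausdorff space the theorem holds if and only if the space has Haver's property C; for a Lawson compact domain, if and only if it is an RB-domain; and for the G\"odel algebra of a regular ultrafilter, if and only if the ultrafilter is good in the sense of Keisler. In particular, the result for t-norms does not extend to complete BL-algebras.
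\end{abstract}

\begin{keyword}
Ordered fuzzy set \sep continuous t-norm \sep frame \sep Yoneda complete \sep flat complete \sep chain complete \sep property C \sep RB-domain \sep good ultrafilter
\end{keyword}
\end{frontmatter}

\section{Introduction}
Directed completeness of a partially ordered set can be tested on several kinds of subsets, and much of domain theory \cite{Gierz} rests on the freedom to pass from one kind to another. For a partially ordered set $P$, the following conditions say the same thing:
\begin{itemize}
\item all ideals of $P$ have suprema;
\item all eventually monotone nets in $P$ have least eventual upper bounds;
\item all nonempty chains in $P$ have suprema.
\end{itemize}
The equivalence of the first two is elementary. That the third implies them is known as Markowsky's theorem \cite{Markowsky}; it follows from a lemma of Iwamura \cite{Iwamura} and is also found in Cohn \cite{Cohn}. This paper is about what becomes of these equivalences when truth values are taken in a quantale $\CQ$.

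An ordered fuzzy set valued in $\CQ$ is a category enriched in the quantaloid ${\sf D}(\CQ)$ of diagonals of $\CQ$ \cite{HK,PZ,Stubbe}. The condition on nets becomes \emph{Yoneda completeness} \cite{BBR,Wagner}, and the condition on ideals becomes \emph{flat completeness} \cite{TLZ,Vickers}. Vickers \cite{Vickers} showed that the two agree for generalized metric spaces. Li, Lai and Zhang \cite{LLZ} compared them for ordered fuzzy sets valued in a continuous t-norm. They proved that flat completeness is the stronger one, and that the converse holds (in the presence of an isolated element) precisely for the {\L}ukasiewicz and the product t-norm, up to isomorphism. They pointed to BL-algebras and frames as the next cases to be understood. Since then, the corresponding classes of weights have been compared over more general quantales by Lai, Zhang and Zhang \cite{LZZ}, and classes of ideals over quantaloids have been studied by Liu, Han and Stubbe \cite{LHS}.

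Since nets usually fall short of ideals, one wants to know what is missing. For several bases of enrichment, Lack and Tendas \cite{LT} showed that flat colimits are generated by filtered colimits and absolute ones. This suggests that the missing condition is Cauchy completeness, but it is not (Example \ref{not Cauchy}). The next candidate is the existence of suprema of \emph{finitely generated} flat weights, a condition that is invisible in classical order theory, where a finitely generated ideal is principal. We call $\CQ$ a \emph{Markowsky quantale} if this condition, together with Yoneda completeness, implies flat completeness. Our results are as follows.
\begin{enumerate}[(1)]
\item Every continuous t-norm is Markowsky, and only two explicit kinds of weights, with one and two generators, are needed (Theorem \ref{t-norm}).
\item Over a frame, the two conditions together amount to chain completeness (Theorem \ref{chain}). So a frame is Markowsky exactly when Markowsky's theorem holds in its topos of sheaves, whence the name.
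\item The topology of a paracompact Hausdorff space is Markowsky if and only if the space has property C (Theorem \ref{C}).
\item The Scott topology of a Lawson compact domain is Markowsky if and only if the domain is an RB-domain (Theorem \ref{RB}).
\item For a regular ultrafilter $\CU$, the complete BL-algebra $\CU\cup\{\emptyset\}$ is Markowsky if and only if $\CU$ is good (Theorem \ref{good}).
\end{enumerate}
Thus a single question about directed completeness detects a basic notion of infinite-dimensional topology, one of domain theory, and one of model theory.

That Markowsky's theorem has no constructive proof can be read off from an example of Bauer \cite{Bauer} in the effective topos. In sheaves on a frame, however, its close relatives are always true: Zorn's lemma by Bell \cite{Bell}, and the Bourbaki--Witt theorem by Bauer and Lumsdaine \cite{BL}. The proofs of (3) and (4) pass through an approximation property of flat weights which has relatives in the theory of function spaces. Antoine, Perera and Santiago \cite{APS} approximate lower semicontinuous functions on finite-dimensional compacta by step functions, and Luan and Li \cite{LL} detect RB-domains through the continuity of function spaces. The main point here is that Markowsky's theorem \emph{forces} such approximations to exist, although it allows suprema of chains to be iterated transfinitely. One half of (5) relies on the characterization of good ultrafilters by Malliaris and Shelah \cite{MS}.

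Section 2 fixes notation and collects some facts about suprema. Section 3 deals with continuous t-norms, and Section 4 with chain completeness over frames. Section 5 reduces the problem to an approximation property, which is identified in Section 6 for paracompact spaces and for domains. Section 7 treats ultrafilters, and Section 8 concludes.

\section{Preliminaries: weights, suprema, and forward Cauchy nets}
We follow the terminology of \cite{LLZ}. Throughout, $\CQ=(Q,\&,1)$ is a commutative and divisible quantale with implication $\ra$. Thus $a\wedge b=a\&(a\ra b)$, the unit $1$ is the top element, and $e\&a=e\wedge a$ if $e$ is idempotent. Our examples are $[0,1]$ with a continuous t-norm, and frames with $\&=\wedge$. For $\alpha,\beta\leq b$, composition in ${\sf D}(\CQ)$ at the object $b$ is given by
$$\beta\circ\alpha=(b\ra\beta)\&\alpha=\beta\&(b\ra\alpha).$$
It is associative, preserves joins, and satisfies $\beta\circ(b\&\gamma)=\beta\&\gamma$. Unless stated otherwise, $b$ is the type of the element that the two factors have in common.

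An \emph{ordered fuzzy set} $\bbA$ is a set $\bbA_0$ with a map $\bbA:\bbA_0\times\bbA_0\lra Q$ such that
$$\bbA(x,y)\leq tx\wedge ty,\qquad \bbA(y,z)\circ\bbA(x,y)\leq\bbA(x,z),$$
where $tx=\bbA(x,x)$ is the \emph{type} of $x$. Elements of type $0$ are \emph{isolated}. A \emph{weight} on $\bbA$ is a map $\phi:\bbA_0\lra Q$ with $\phi(x)\leq tx$ and $\phi(y)\circ\bbA(x,y)\leq\phi(x)$. Its \emph{type} is $t\phi=\bv_x\phi(x)$. (In \cite{LLZ} any upper bound of the values may be assigned as the type. For a flat weight it has to be the least one, so nothing is lost.) Weights are closed under pointwise joins and under the operations $\gamma\&-$.

A \emph{coweight} is a map $\psi:\bbA_0\lra Q$ with $\psi(x)\leq tx$ and $\bbA(x,y)\circ\psi(x)\leq\psi(y)$; an example is $b\wedge t:x\mapsto b\wedge tx$. Put $\phi\circ\psi=\bv_x\phi(x)\circ\psi(x)$. A weight $\phi$ is \emph{flat} if
$$\phi\circ(b\wedge t)=b\wedge t\phi,\qquad \phi\circ(\psi_1\wedge\psi_2)=(\phi\circ\psi_1)\wedge(\phi\circ\psi_2)$$
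for all $b\in Q$ and all coweights $\psi_1,\psi_2$. Every weight can be written as
\begin{equation}\label{generators}
\phi=\bv_{i}\gamma_i\&\bbA(-,x_i),\qquad\text{and then}\qquad\phi\circ\psi=\bv_i\gamma_i\&\psi(x_i).
\end{equation}
It is \emph{finitely generated} if the index set can be taken finite (possibly empty).

If $\CQ$ is a frame and $u_i\leq tx_i$, then $\bv_iu_i\wedge\bbA(-,x_i)$ is flat if and only if
\begin{equation}\label{frame flat}
u_i\wedge u_j\leq\bv_k u_k\wedge\bbA(x_i,x_k)\wedge\bbA(x_j,x_k)\quad\text{for all }i,j
\end{equation}
(cf. \cite{TLZ}). Indeed, by \eqref{generators}, necessity is seen from the coweights $\bbA(x_i,-)$ and $\bbA(x_j,-)$, and sufficiency from distributivity.

A \emph{supremum} of $\phi$ is an element $s$ of type $t\phi$ such that, for each $y$, $\bbA(s,y)$ is the largest $\beta\leq t\phi\wedge ty$ with $\beta\circ\phi\leq\bbA(-,y)$, the composition being at $t\phi$. Writing $\beta=\gamma\&t\phi$, one sees that an element $s$ of type $t\phi$ is a supremum of $\phi$ if and only if, for all $\gamma\in Q$ and $y\in\bbA_0$,
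\begin{equation}\label{sup}
\gamma\&\phi\leq\bbA(-,y)\iff\gamma\&ts\leq\bbA(s,y).
\end{equation}
The right side is always equivalent to $\gamma\&\bbA(-,s)\leq\bbA(-,y)$. The following is an immediate consequence.

\begin{lem}\label{iterate}
If $s_i$ is a supremum of $\phi_i$ for each $i$, then $\bv_i\gamma_i\&\phi_i$ and $\bv_i\gamma_i\&\bbA(-,s_i)$ have the same suprema.
\end{lem}

A net $\{x_\lam\}$ is \emph{forward Cauchy} if
$$\bv_\lam\bw_{\nu\geq\mu\geq\lam}\bbA(x_\mu,x_\nu)=\bw_\lam\bv_{\nu\geq\mu\geq\lam}\bbA(x_\mu,x_\nu).$$
This value equals $\liminf tx_\lam$ and is called the type of the net. The net \emph{generates} the weight $\liminf\bbA(-,x_\lam)$. A \emph{Yoneda limit} of the net is an element $s$ of the same type with $\bbA(s,y)=\liminf\bbA(x_\lam,y)$ for all $y$.

\begin{defn}
An ordered fuzzy set is \emph{Yoneda complete} if its forward Cauchy nets have Yoneda limits, \emph{flat complete} if its flat weights have suprema, and \emph{finitely flat complete} if its finitely generated flat weights have suprema. The quantale $\CQ$ is \emph{Markowsky} if every Yoneda complete and finitely flat complete ordered fuzzy set valued in $\CQ$ is flat complete.
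\end{defn}

\begin{prop}\label{nets}
Let $\CQ$ be a continuous t-norm or a frame. The weight generated by a forward Cauchy net is flat, has the same type as the net, and its suprema are the Yoneda limits of the net. Hence flat completeness implies Yoneda completeness.
\end{prop}
\begin{proof}
For t-norms this is \cite[Theorem 5.9 and the proof of Theorem 6.1]{LLZ}. Let $\CQ$ be a frame, and let $\phi$ be generated by a forward Cauchy net $\{x_\lam\}$ of type $a$. The elements $u_\lam=\bw_{\nu\geq\mu\geq\lam}\bbA(x_\mu,x_\nu)$ increase to $a$, and for $\mu\geq\lam$,
$$u_\lam\wedge\bbA(-,x_\lam)\leq\bbA(-,x_\mu),\qquad u_\lam\wedge\bbA(x_\mu,-)\leq\bbA(x_\lam,-).$$
Since $\phi=a\wedge\phi$, the first inequality gives
\begin{equation}\label{net weight}
\phi=\bv_\lam u_\lam\wedge\bbA(-,x_\lam),
\end{equation}
a directed join. So $t\phi=a$, and $\phi$ is flat by \eqref{frame flat}. Moreover, $\gamma\wedge\phi\leq\bbA(-,y)$ if and only if $\gamma\wedge u_\lam\leq\bbA(x_\lam,y)$ for all $\lam$. This implies $\gamma\wedge a\leq\liminf\bbA(x_\lam,y)$ because $\{u_\lam\}$ is increasing, and is implied by it because of the second inequality. Now apply \eqref{sup}.
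\end{proof}

\begin{cor}\label{directed}
Let $\CQ$ be a continuous t-norm or a frame, and let $\bbA$ be Yoneda complete. Then the weights on $\bbA$ that have suprema are closed under directed joins.
\end{cor}
\begin{proof}
Let $\{\phi_\lam\}$ be an increasing net of weights with suprema $s_\lam$. By \eqref{sup}, $\bbA(-,s_\lam)$ increases with $\lam$, and $\bbA(s_\lam,s_\mu)=ts_\lam$ for $\lam\leq\mu$. So $\{s_\lam\}$ is forward Cauchy and generates $\bv_\lam\bbA(-,s_\lam)$. Apply Proposition \ref{nets} and Lemma \ref{iterate}.
\end{proof}

\section{Every continuous t-norm is Markowsky}
In this section $\&$ is a continuous t-norm on $[0,1]$. The idempotent elements form a closed set, so for each $p$ there is a least idempotent $p^+\geq p$. We shall use that
\begin{equation}\label{stabilizer}
\delta\&p\geq p\ \Longrightarrow\ \delta\geq p^+.
\end{equation}
Indeed, all powers of such a $\delta$ are at least $p$, and their limit is idempotent.

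\begin{defn}
A \emph{restriction} is a weight $e\wedge\bbA(-,x)$ with $e$ idempotent. A \emph{patch} is a weight $\bbA(-,x)\vee\bbA(-,y)$ such that $\bbA(x,y)=ty=e\wedge tx$ for some idempotent $e$.
\end{defn}

Both are flat. By \eqref{generators}, a restriction sends $\psi$ to $e\wedge\psi(x)$. A patch sends $\psi$ to $\psi(x)\vee\psi(y)$, and $e\wedge\psi(x)\leq\psi(y)\leq e$ yields $\psi_1(x)\wedge\psi_2(y)\leq(\psi_1\wedge\psi_2)(y)$. If $x|e$ is a supremum of $e\wedge\bbA(-,x)$, then \eqref{sup} shows that
\begin{equation}\label{restriction}
\bbA(-,x|e)=e\wedge\bbA(-,x),\qquad\bbA(x|e,-)=e\wedge\bbA(x,-).
\end{equation}

The next lemma cuts a flat weight into layers, each of which is generated by a net. The net is a version, at the level $p$, of the net of formal balls used in \cite{Vickers} and \cite[Proposition 7.4]{LLZ}.

\begin{lem}\label{layer}
Suppose that all restrictions on $\bbA$ have suprema. Let $\phi$ be a flat weight of type $a$ and let $0<p<a$. Then
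$$\phi^p=p^+\wedge\bv_{\phi(x)>p}\phi(x)\circ\bbA(-,x)$$
is generated by a forward Cauchy net of type $p^+\wedge a$.
\end{lem}
\begin{proof}
Write $e=p^+$. Preorder the set
$$D=\{(x,\alpha)\mid\alpha\leq tx,\ \phi(x)\circ\alpha>p\}$$
by $(x,\alpha)\sqsubseteq(y,\beta)\iff\beta\leq\bbA(x,y)\circ\alpha$. It is nonempty since $a>p$. We write its elements as $\lam=(x_\lam,\alpha_\lam)$.

\textbf{Step 1}. $D$ is directed and $\alpha_\lam$ decreases to $p$. Clearly $\alpha_\lam$ is decreasing and greater than $p$. The coweight $\psi_\lam=\bbA(x_\lam,-)\circ\alpha_\lam$ satisfies $\phi\circ\psi_\lam=\phi(x_\lam)\circ\alpha_\lam>p$. Given $\lam,\mu\in D$ and $b>p$, flatness gives $\phi\circ\psi>p$ for $\psi=\psi_\lam\wedge\psi_\mu\wedge(b\wedge t)$. So $(z,\psi(z))\in D$ for some $z$. This is an upper bound of $\lam$ and $\mu$, and $\psi(z)\leq b$.

\textbf{Step 2}. Put $\rho_\lam=tx_\lam\ra\phi(x_\lam)$, and $\delta_{\lam\mu}=tx_\lam\ra\bbA(x_\lam,x_\mu)$ for $\lam\sqsubseteq\mu$. Then
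\begin{equation}\label{liminf}
\liminf\rho_\lam\geq e,\qquad\liminf\delta_{\lam\mu}\geq e.
\end{equation}
In fact, $\rho_\lam\&\alpha_\lam>p$ and $\delta_{\lam\mu}\&\alpha_\lam\geq\alpha_\mu>p$. If $\delta<e$, on the other hand, then eventually $\delta\&\alpha_\lam<p$, by \eqref{stabilizer} and Step 1.

\textbf{Step 3}. Let $\ell(x)=\liminf\bbA(x,x_\lam)$. If $\phi(x)>p$, then $\ell(x)\geq e\wedge\phi(x)$.

Put $\gamma=\phi(x)\ra p$, so that $\gamma<1$ and $\phi(x)\&\gamma=p$. For $\gamma'>\gamma$ we have $(x,tx\&\gamma')\in D$, hence eventually $\bbA(x,x_\lam)\&\gamma'\geq\alpha_\lam>p$. By continuity, $\ell(x)\&\gamma\geq p$. Therefore
$$(\phi(x)\ra\ell(x))\&p=(\phi(x)\wedge\ell(x))\&\gamma=p,$$
and $\phi(x)\ra\ell(x)\geq e$ by \eqref{stabilizer}.

\textbf{Step 4}. $\phi^p=e\wedge\ell$. Since $e\wedge\ell$ is a weight, Step 3 gives $\phi^p\leq e\wedge\ell$. Conversely, $\phi(x_\lam)>p$ implies $\phi^p\geq e\wedge(\rho_\lam\&\bbA(-,x_\lam))$ for all $\lam$, so $\phi^p\geq e\wedge\ell$ by \eqref{liminf}.

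\textbf{Step 5}. By \eqref{restriction} and Step 4, the net $y_\lam=x_\lam|e$ generates $\phi^p$, and
$$\bbA(y_\lam,y_\mu)=e\&\delta_{\lam\mu}\&tx_\lam\qquad(\lam\sqsubseteq\mu).$$
From $\rho_\lam\&tx_\lam\leq a$ and \eqref{liminf} we obtain $e\wedge\limsup tx_\lam\leq a$. From Step 3 we obtain $\liminf tx_\lam\geq\bv_x\ell(x)\geq e\wedge a$. Using \eqref{liminf} once more, $\bbA(y_\lam,y_\mu)$ converges to $e\wedge a$.
\end{proof}

\begin{thm}\label{t-norm}
For an ordered fuzzy set $\bbA$ valued in any continuous t-norm, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\bbA$ is flat complete.
\item $\bbA$ is Yoneda complete and finitely flat complete.
\item $\bbA$ is Yoneda complete, has an isolated element, and all restrictions and patches on $\bbA$ have suprema.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ holds by Proposition \ref{nets}. Since the suprema of the zero weight are the isolated elements, $(2)\Rightarrow(3)$ is clear.

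$(3)\Rightarrow(1)$ Let $\phi$ be flat of type $a>0$. We have $\phi^p\leq\phi$, and $\phi^p(x)\geq p$ whenever $\phi(x)>p$. So $\phi$ is the directed join of the weights $\phi^F=\bv_{p\in F}\phi^p$, where $F$ runs through the nonempty finite subsets of $(0,a)$. By Corollary \ref{directed}, it is enough to find a supremum of each $\phi^F$.

For a singleton $F$, use Lemma \ref{layer}. Otherwise let $q=\max F$, $G=F\setminus\{q\}$, $r=\max G$ and $e=r^+$. By induction, $\phi^q$ has a supremum $x$ and $\phi^G$ has a supremum $y$. Then $ty=e\wedge a=e\wedge tx$. Since
$$e\wedge\phi^q\leq\phi^r\leq\bbA(-,y),$$
\eqref{sup} gives $\bbA(x,y)=ty$. Thus $\bbA(-,x)\vee\bbA(-,y)$ is a patch, and its supremum is a supremum of $\phi^F$ by Lemma \ref{iterate}.
\end{proof}

If $0$ and $1$ are the only idempotents, every restriction or patch is zero or of the form $\bbA(-,x)$, and we recover the implication $(1)\Rightarrow(2)$ of \cite[Theorem 7.8]{LLZ}. For all other t-norms the patches are indispensable, even for Cauchy complete ordered fuzzy sets.

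\begin{exmp}\label{not Cauchy}
Let $0<e<1$ be idempotent. Let $\bbA_0$ consist of the pairs $(i,c)$ with $i\in\{0,1\}$ and $c$ idempotent, where $c\leq e$ if $i=1$. Put $\bbA((i,c),(j,d))=c\wedge d$ if $i\leq j$, and $0$ otherwise. The patch of $(0,1)$ and $(1,e)$ has no supremum, because $(0,1)$ is the only element of type $1$ and $\bbA((1,e),(0,1))=0$.

A forward Cauchy net of type $c>0$ has an eventually constant first coordinate $i$, and $(i,c)$ is its Yoneda limit. A net of type $0$ has the Yoneda limit $(0,0)$. So $\bbA$ is Yoneda complete.

It is also Cauchy complete. Let $\phi$ be a weight of type $a$ with a left adjoint $\psi$. As all types in $\bbA$ are idempotent, the adjunction gives $\psi\leq a$, $\bv_z\phi(z)\&\psi(z)=a$ and $\psi(w)\&\phi(z)\leq\bbA(z,w)$. Choose $z_n=(i,c_n)$, with $i$ fixed and $c_n$ convergent, such that $\phi(z_n)\&\psi(z_n)\to a$. Then $\phi(z_n),\psi(z_n)\to a$, so $a$ is idempotent and $a\leq\lim c_n$. Passing to the limit in $\phi(z_n)\&\bbA(-,z_n)\leq\phi$ and $\psi(z_n)\&\phi\leq\bbA(-,z_n)$ gives $\phi=\bbA(-,(i,a))$.
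\end{exmp}

\section{Chain completeness of ordered fuzzy sets valued in a frame}
From now on $\CQ$ is a frame. For weights $\phi,\theta$ on $\bbA$, let $[\phi,\theta]$ be the largest $c\leq t\phi$ such that $c\wedge\phi\leq\theta$. This is the usual order on weights. It makes every set of weights an ordered fuzzy set, and $[\bbA(-,x),\theta]=\theta(x)$.

\begin{defn}
A family $\{\phi_i\}$ of weights (possibly empty) is a \emph{chain} if
$$t\phi_i\wedge t\phi_j\leq[\phi_i,\phi_j]\vee[\phi_j,\phi_i]\quad\text{for all }i,j.$$
An ordered fuzzy set $\bbA$ is \emph{chain complete} if the join of every chain of weights of the form $u\wedge\bbA(-,x)$ has a supremum.
\end{defn}

Explicitly, $\bv_iu_i\wedge\bbA(-,x_i)$ is required to have a supremum whenever $u_i\wedge u_j\leq\bbA(x_i,x_j)\vee\bbA(x_j,x_i)$ for all $i,j$.

\begin{lem}\label{closure}
If $\bbA$ is chain complete, then the weights that have suprema are closed under the operations $u\wedge-$, under joins of chains, and under directed joins.
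\end{lem}
\begin{proof}
If $s_i$ is a supremum of $\phi_i$, then $[\phi_i,\phi_j]\leq\bbA(s_i,s_j)$ by \eqref{sup}. So the first two assertions follow from Lemma \ref{iterate}. A set of weights that is totally ordered pointwise is a chain. By Iwamura's lemma \cite{Iwamura,Markowsky}, a subset of a complete lattice that is closed under joins of nonempty totally ordered subsets is closed under directed joins.
\end{proof}

\begin{thm}\label{chain}
An ordered fuzzy set valued in a frame is chain complete if and only if it is Yoneda complete and finitely flat complete. Thus a frame is Markowsky if and only if chain completeness implies flat completeness.
\end{thm}
\begin{proof}
\textbf{Sufficiency}. By \eqref{frame flat}, each finite subfamily of a chain $\{u_i\wedge\bbA(-,x_i)\}$ has a flat join. Apply Corollary \ref{directed}.

\textbf{Necessity}. Yoneda completeness follows from \eqref{net weight}, Lemma \ref{closure} and Proposition \ref{nets}. Let $\phi=\bv_{i=1}^nu_i\wedge\bbA(-,x_i)$ be flat, with $u_i\leq tx_i$. Let $L$ be the finite sublattice of $Q$ generated by $0$, the $u_i$ and the $\bbA(x_i,x_j)$. We show, by induction on $b\in L$ with $b\leq t\phi$, that $b\wedge\phi$ has a supremum. For $b=0$ use the empty chain.

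\textbf{Case 1}. $b=b_1\vee b_2$ with $b_1,b_2<b$ in $L$. Then $b\wedge\phi$ is the join of the chain $\{b_1\wedge\phi,\ b_2\wedge\phi\}$.

\textbf{Case 2}. $b$ is join-irreducible, hence join-prime, in $L$. Let $b'$ be the largest element of $L$ strictly below $b$. The set $K=\{i\mid b\leq u_i\}$ is nonempty, and by \eqref{frame flat} it is directed under the preorder $b\leq\bbA(x_i,x_j)$. Let $k$ be a greatest element of $K$. Since $b\wedge u_i\leq b'$ for $i\notin K$,
$$b\wedge\phi=(b\wedge\bbA(-,x_k))\vee(b'\wedge\phi).$$
The two weights on the right form a chain, as $b'\wedge\bbA(-,x_k)\leq b'\wedge\phi$.

In both cases Lemma \ref{closure} completes the induction.
\end{proof}

\begin{rem}
Up to equivalence, the Cauchy complete ordered fuzzy sets valued in a frame are the partially ordered objects in its topos of sheaves \cite{BC}. Chain complete ones are Cauchy complete, since a weight $\phi$ with left adjoint $\psi$ is the join of the chain $\{\phi(x)\wedge\psi(x)\wedge\bbA(-,x)\}_x$. In the internal language, \eqref{frame flat} says that a flat weight of type $u$ is an ideal defined over $u$, and our chains describe totally ordered subobjects, inhabited over their type. So a frame is Markowsky if and only if, in sheaves on it, every poset with suprema of inhabited chains is directed complete. This translation is not used in the proofs.
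\end{rem}

The following lemma is our means of drawing consequences from the Markowsky property.

\begin{lem}\label{majorant}
Let $\CQ$ be a Markowsky frame. Let $\bbS$ be a set of weights on $\bbA$ that contains every $\bbA(-,x)$ and is closed under the operations $u\wedge-$ and under joins of chains. Then for each flat weight $\phi$ on $\bbA$, the set $\{\theta\in\bbS\mid\phi\leq\theta\}$ has a least element.
\end{lem}
\begin{proof}
Order $\bbS$ by $[-,-]$. If $\{u_i\wedge\bbS(-,\phi_i)\}$ is a chain with $u_i\leq t\phi_i$, then $\{u_i\wedge\phi_i\}$ is a chain, whose join $\eta$ lies in $\bbS$. For $\theta\in\bbS$ we have $\gamma\wedge t\eta\leq[\eta,\theta]$ if and only if $\gamma\wedge u_i\leq[\phi_i,\theta]$ for all $i$. So $\eta$ is a supremum of $\bv_iu_i\wedge\bbS(-,\phi_i)$. Thus $\bbS$ is chain complete, hence flat complete. The weight
$$\Phi=\bv_x\phi(x)\wedge\bbS(-,\bbA(-,x))$$
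on $\bbS$ is flat by \eqref{frame flat}, and $\Phi\leq\bbS(-,\theta)$ if and only if $\phi\leq\theta$. By \eqref{sup}, the supremum of $\Phi$ is the required element.
\end{proof}

\section{Markowsky frames and approximation of flat weights}
Let $\CQ=\CO(X)$ be the topology of a space $X$. For $p\in X$, write $x\leq_py$ if $p\in\bbA(x,y)$. This is a preorder on $\{x\mid p\in tx\}$, and each weight $\phi$ determines a lower set $\phi[p]=\{x\mid p\in\phi(x)\}$. By \eqref{frame flat}, $\phi$ is flat if and only if $\phi[p]$ is directed for every $p\in t\phi$.

A \emph{system} in $\bbA$ is a family $\bx=\{(x_i,V_i)\}_i$ with $V_i\subseteq tx_i$ open. We call the $x_i$ its \emph{labels} and the $V_i$ its \emph{supports}, and put
$$\bx(p)=\{x_i\mid p\in V_i\},\qquad\gen\bx=\bv_iV_i\wedge\bbA(-,x_i),\qquad\bx|V=\{(x_i,V_i\cap V)\}_i.$$
The system $\bx$ is \emph{directed} if each nonempty $\bx(p)$ is directed under $\leq_p$, that is, if $\gen\bx$ is flat. A system $\by$ \emph{dominates} $\bx$ if $\gen\bx\leq\gen\by$, that is, if at each point $p$ every element of $\bx(p)$ lies below an element of $\by(p)$.

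In the rest of this section we work in either of two situations.
\begin{itemize}
\item $X$ is paracompact Hausdorff, $V\prec U$ means $\overline V\subseteq U$, and \emph{small} means locally finite in $X$.
\item $X$ is stably compact \cite{Gierz}, $V\prec U$ means that $V$ is way below $U$ in $\CO(X)$, and \emph{small} means finite.
\end{itemize}
The following standard facts hold in both.
\begin{enumerate}[(P1)]
\item $X\prec X$, and every open $U$ is the union of the open sets $V\prec U$. If $V'\subseteq V\prec U\subseteq U'$ then $V'\prec U'$. If $V\prec U$ and $V'\prec U'$ then $V\cap V'\prec U\cap U'$.
\item If $V\prec\bigcup_jU_j$, then $V$ is the union of a small family of open sets $W$, each satisfying $W\prec U_j$ for some $j$.
\item If $\{V_i\}$ is small and $V_i\prec U$ for all $i$, then $\bigcup_iV_i\prec U$.
\item If $\{V_i\}$ is small, so is the family of the sets $V_\si=\bigcap_{i\in\si}V_i$, with $\si$ finite and nonempty. So is any family obtained by replacing each $V_i$ by a small family of open subsets of $V_i$.
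\end{enumerate}

\begin{defn}
We write $\bx\prec\phi$ if the family of supports of $\bx$ is small and $V_i\prec\phi(x_i)$ for all $i$. A weight $\phi$ is \emph{approximable} if every system $\bx\prec\phi$ is dominated by a directed system $\by\prec\phi$.
\end{defn}

If $\by\prec\phi$ and $V\prec U$, then $\by|V\prec U\wedge\phi$ by (P1). Together with (P3), this shows that $U\wedge\phi$ is approximable whenever $\phi$ is. Also, $\bbA(-,x)$ is approximable: a system $\bx\prec\bbA(-,x)$ is dominated by the single pair $(x,\bigcup_iV_i)$. To handle joins of chains we argue by induction over the nerve of a system.

\begin{lem}\label{nerve}
Let $\bx=\{(x_i,V_i)\}_{i\in J}\prec\phi$, and let $U_i$ be open sets with $V_i\prec U_i$. Suppose that for each nonempty finite $\si\subseteq J$ there is an approximable weight $\phi_\si\leq\phi$ such that
$$V_i\prec\phi_{\{i\}}(x_i)\quad\text{for all }i,\qquad U_\si\wedge\phi_\tau\leq\phi_\si\quad\text{for all }\tau\subseteq\si.$$
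Then $\bx$ is dominated by a directed system $\by\prec\phi$.
\end{lem}
\begin{proof}
By recursion on the size of $\si$ we choose directed systems $\by_\si\prec\phi_\si$, with supports contained in $V_\si$, such that $\by_{\{i\}}$ dominates $(x_i,V_i)$ and $\by_\si$ dominates $\by_\tau|V_\si$ for all nonempty $\tau\subsetneq\si$. This is possible. Since $V_\si\prec U_\si$, each of the finitely many systems $\by_\tau|V_\si$ satisfies $\by_\tau|V_\si\prec\phi_\si$. We dominate their union (or the pair $(x_i,V_i)$, if $\si=\{i\}$) using approximability of $\phi_\si$, and cut the result down to $V_\si$.

Let $\by$ be the union of all $\by_\si$. Then $\by\prec\phi$ by (P4), and $\by$ dominates $\bx$. Suppose $\by(p)\neq\emptyset$, and let $\si=\{i\mid p\in V_i\}$, a nonempty finite set. Then $\by(p)=\bigcup_{\tau\subseteq\si}\by_\tau(p)$, and the directed set $\by_\si(p)$ is cofinal in it. So $\by$ is directed.
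\end{proof}

\begin{prop}\label{chain approx}
The join of a chain of approximable weights is approximable.
\end{prop}
\begin{proof}
\textbf{Step 1}. If $t\phi$ is covered by open sets $U$ for which $U\wedge\phi$ is approximable, then $\phi$ is approximable.

Let $\bx\prec\phi$. Splitting the supports by (P2) and (P4), which does not change $\gen\bx$, we may assume that $V_i\prec U_i\cap\phi(x_i)$ for some member $U_i$ of the cover. Apply Lemma \ref{nerve} with $\phi_\si=U_\si\wedge\phi$.

\textbf{Step 2}. Let $\phi$ be the join of a chain of approximable weights, and let $\bx\prec\phi$. Splitting the supports again, we may assume that $V_i\prec\phi_i(x_i)$ for some member $\phi_i$ of the chain. Put
$$U_i=t\phi_i,\qquad\phi_\si=U_\si\wedge\bv_{i\in\si}\phi_i.$$
For $p\in U_\si$, the relation $p\in[\phi_i,\phi_j]$ is a total preorder on the finite set $\si$. So $U_\si$ is the union of the open sets $W_j=\bigcap_{i\in\si}[\phi_i,\phi_j]$, $j\in\si$. Since $W_j\wedge\phi_\si=W_j\wedge\phi_j$, Step 1 shows that $\phi_\si$ is approximable. Now apply Lemma \ref{nerve}.
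\end{proof}

\begin{thm}\label{approx}
Let $X$ be paracompact Hausdorff or stably compact. Then $\CO(X)$ is Markowsky if and only if every flat weight on every ordered fuzzy set valued in $\CO(X)$ is approximable.
\end{thm}
\begin{proof}
\textbf{Sufficiency}. An approximable weight $\phi$ is the directed join of the weights $\gen\by$ with $\by\prec\phi$ directed. Each $\gen\by$ is in turn the directed join of the finitely generated flat weights $\gen{\by|W}$, where $W$ runs through the open sets meeting only finitely many supports of $\by$. Apply Corollary \ref{directed} twice.

\textbf{Necessity}. Let $\phi$ be flat on $\bbA$. Form $\bbB$ by adjoining two elements $v,w$ of type $t\phi$, with $\bbB(x,v)=\bbB(x,w)=\phi(x)$ for $x\in\bbA_0$, and with $\bbB(v,w)$, $\bbB(w,v)$, $\bbB(v,x)$ and $\bbB(w,x)$ empty. The extension of $\phi$ by $\emptyset$ is a flat weight on $\bbB$, namely
$$\phi'=\bbB(-,v)\wedge\bbB(-,w).$$
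By Proposition \ref{chain approx} and Lemma \ref{majorant}, there is a least approximable weight above $\phi'$. It lies below both $\bbB(-,v)$ and $\bbB(-,w)$, so it is $\phi'$ itself. In a system $\by\prec\phi'$ the labels $v,w$ have empty supports. Hence $\phi$ is approximable.
\end{proof}

\section{When is a topology Markowsky?}
A space $X$ has \emph{property C} \cite{AG,Haver} if for every sequence $\CU_1,\CU_2,\dots$ of open covers there are families $\CV_n$ of pairwise disjoint open sets such that each member of $\CV_n$ lies in a member of $\CU_n$ and $\bigcup_n\CV_n$ covers $X$. Finite-dimensional and countable-dimensional metrizable spaces have property C, and the Hilbert cube does not \cite{AG,Engelking}. The way the property is used in the first half of the next proof is familiar from selection theory \cite{Uspenskij}.

\begin{thm}\label{C}
For a paracompact Hausdorff space $X$, the frame $\CO(X)$ is Markowsky if and only if $X$ has property C.
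\end{thm}
\begin{proof}
We use Theorem \ref{approx} in both directions.

\textbf{Sufficiency}. Let $\phi$ be flat, let $\bx\prec\phi$, and let $V$ be the union of the supports of $\bx$. By (P3) and normality, $V\prec V'\prec t\phi$ for some open $V'$.

For every $\bz\prec\phi$ there is a system $\bz'\prec\phi$, whose supports cover $V'$, such that at each point $q$ all elements of $\bz(q)$ lie below all elements of $\bz'(q)$. To see this, let $p\in t\phi$. Only finitely many members $(z,W)$ of $\bz$ satisfy $p\in\overline W$, and their labels lie in $\phi[p]$. Let $z_p\in\phi[p]$ be an upper bound of these labels. Choose an open neighborhood $N_p\subseteq\phi(z_p)$ of $p$ that is contained in $\bbA(z,z_p)$ for each of them and misses the supports of all other members of $\bz$. Apply (P2) to $V'\prec\bigcup_pN_p$, and give each resulting set $W'$ a label $z_p$ with $W'\prec N_p$. This defines $\bz'$.

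Put $\bx_0=\bx$ and $\bx_n=(\bx_0\cup\dots\cup\bx_{n-1})'$. For $n\geq1$, let $\CU_n$ consist of $X\setminus\overline V$ and the supports of $\bx_n$, and take $\CV_n$ as in property C. Each member of $\CV_n$ that meets $\overline V$ lies in a support of $\bx_n$; we give it the label of one such support. These labelled sets cover $\overline V$. By (P2), $V$ is the union of a locally finite family of open sets refining them, and each of these inherits a label. We obtain a system $\by\prec\phi$. For $p\in V$, the set $\by(p)$ is nonempty and is formed by taking at most one element from each $\bx_n(p)$, $n\geq1$. So it is totally preordered and lies above $\bx(p)$. Thus $\by$ is directed and dominates $\bx$.

\textbf{Necessity}. Given open covers $\CU_n$, let $\bbA_0=\{(n,G)\mid G\in\CU_n\}$ and
$$\bbA((n,G),(m,H))=\begin{cases}G\cap H,& n<m\ \text{ or }\ (n,G)=(m,H),\\ \emptyset,&\text{otherwise.}\end{cases}$$
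The weight $\phi(n,G)=G$ is flat of type $X$. By (P2) and approximability, there is a directed system $\by\prec\phi$ whose supports cover $X$. Let $W_{n,G}\subseteq G$ be the union of the supports labelled $(n,G)$. Each $\by(p)$ is finite, so it has a greatest element. If $n(p)$ is the first coordinate of that element, then $p\in W_{n(p),G}$ for exactly one $G$. The sets
$$X_n=\{p\mid n(p)\leq n\}=X\setminus\bigcup_{m>n}\bigcup_{H\in\CU_m}W_{m,H}$$
are closed and cover $X$.

We construct $\CV_n$ recursively so that the union $O_n$ of the members of $\CV_1,\dots,\CV_n$ contains $X_n$, starting with $O_0=X_0=\emptyset$. On the closed set $F=X_n\setminus O_{n-1}$ we have $n(p)=n$. So the sets $F\cap W_{n,G}$, $G\in\CU_n$, partition $F$ into relatively open sets, and form a discrete family of closed subsets of $X$. As $X$ is collectionwise normal, they have pairwise disjoint open neighborhoods, which may be taken inside the respective sets $G$. These neighborhoods constitute $\CV_n$.
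\end{proof}

We turn to domains, that is, continuous directed complete posets. A Lawson compact domain is stably compact in its Scott topology \cite{Gierz}. A \emph{deflation} is a Scott continuous self-map that has finite image and lies below the identity. An \emph{RB-domain} is a domain whose identity map is a directed supremum of deflations; these are the retracts of bifinite domains \cite{Jung}.

\begin{thm}\label{RB}
The Scott topology of a Lawson compact domain $X$ is Markowsky if and only if $X$ is an RB-domain.
\end{thm}
\begin{proof}
Again we use Theorem \ref{approx}.

\textbf{Sufficiency}. Let $\phi$ be flat and $\bx\prec\phi$. Each $\phi(x_i)$ is the directed union of its preimages under the given deflations. So there is a deflation $f$ with $f(V_i)\subseteq\phi(x_i)$ for all $i$. Let $P$ be the finite poset $f(X)\cap t\phi$. Open sets being upper sets, both $\phi[p]$ and $\leq_p$ grow with $p$. By recursion on $P$ we can therefore choose $z_d\in\phi[d]$ such that
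$$z_c\leq_dz_d\ \text{ for all }c<d\text{ in }P,\qquad x_i\leq_dz_d\ \text{ whenever }x_i\in\phi[d].$$
The set $W_d=\{p\mid d\leq f(p)\}$ is open, since $f$ is continuous with finite image. As $W_d\subseteq{\uparrow}d\subseteq\phi(z_d)$ and ${\uparrow}d$ is compact, $\by=\{(z_d,W_d)\}_{d\in P}\prec\phi$. If $p$ lies in a support of $\bx$ or of $\by$, then $f(p)\in P$, and $z_{f(p)}$ is an element of $\by(p)$ lying above all of $\bx(p)\cup\by(p)$. So $\by$ is directed and dominates $\bx$.

\textbf{Necessity}. Let $\bbA_0=X$, with $\bbA(c,d)=\{p\mid c\leq d\ll p\}$, and let $\phi(d)=\{p\mid d\ll p\}$. Then $\phi[p]$ is the set of elements way below $p$, with the order of $X$. So $\phi$ is flat of type $X$. For a directed system $\by\prec\phi$ whose supports cover $X$, put $f_\by(p)=\max\by(p)$. The preimage of an upper set under $f_\by$ is the union of the supports whose labels lie in that set. Hence $f_\by$ is a deflation. Such systems exist by (P2) and approximability, and any two are dominated by a third. So the maps $f_\by$ form a directed set. If $d\ll p$, choose an open $V$ with $p\in V\prec\phi(d)$, and a system $\by$ of this kind that dominates $(d,V)$. Then $d\leq f_\by(p)$. Therefore the supremum of the $f_\by$ is the identity.
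\end{proof}

\begin{exmp}
Let $X=\{\bot,\top\}\cup\{a_n,b_n\mid n\geq0\}$, where $a_n$ and $b_n$ are incomparable and both lie below $a_{n+1}$ and $b_{n+1}$. This is the standard example of a Lawson compact algebraic domain that is not an RB-domain \cite{Jung}: a deflation fixing $a_0$ and $b_0$ would fix all $a_n$ and $b_n$. Its Scott topology is a countable, completely distributive frame that is not Markowsky. The planar disk domain is Lawson compact and, by a recent theorem of Chen, Kou and Lyu \cite{CKL}, not an RB-domain. So its Scott topology is not Markowsky either, although the topology of the plane is.
\end{exmp}

\section{BL-algebras and good ultrafilters}
Let $\CU$ be an ultrafilter on an infinite set $I$ of cardinality $\kappa$. Then $\Omega_\CU=\CU\cup\{\emptyset\}$ is a topology on $I$, and we keep the notation $\leq_p$ and $\phi[p]$. For $V\in\CU$ we have $U\ra V=(I\setminus U)\cup V$, from which $(U\ra V)\cup(V\ra U)=I$ follows for all open $U,V$. So $\Omega_\CU$ is a complete G\"odel algebra, in particular a BL-algebra in the sense of H\'ajek \cite{Hajek}.

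The ultrafilter $\CU$ is \emph{regular} if it contains a point-finite family $\{R_\alpha\}_{\alpha<\kappa}$; it then contains all cofinite sets. It is \emph{good} \cite{Keisler} if, for every set $Z$ with $|Z|\leq\kappa$ and every order-reversing map $f$ from the nonempty finite subsets of $Z$ to $\CU$, there are sets $V_x\in\CU$ such that $\bigcap_{x\in\si}V_x\subseteq f(\si)$ for all $\si$. We need the following deep result.

\begin{thm}[Malliaris and Shelah {\cite[Section 10]{MS}}]\label{treetops}
If $\CU$ is regular and not good, then there are a tree $(T,\leq)$ and an infinite regular cardinal $\lam\leq\kappa$ such that the ultrapower $T^I/\CU$ contains an increasing sequence of length $\lam$ with no upper bound.
\end{thm}

\begin{thm}\label{good}
For a regular ultrafilter $\CU$, the frame $\Omega_\CU$ is Markowsky if and only if $\CU$ is good.
\end{thm}
\begin{proof}
\textbf{Sufficiency}. Let $\bbA$ be chain complete and let $\phi$ be a flat weight of type $U\neq\emptyset$. We use Lemma \ref{closure} throughout. Consider the sets $Z\subseteq\{x\mid\phi(x)\neq\emptyset\}$ such that $|Z|\leq\kappa$ and $Z\cap\phi[p]$ is nonempty and directed under $\leq_p$ for every $p\in U$. Any $\kappa$ elements of $\{x\mid\phi(x)\neq\emptyset\}$ lie in such a set, as is seen by adjoining upper bounds countably many times. So $\phi$ is the directed join of the weights $\phi_Z=\bv_{x\in Z}\phi(x)\wedge\bbA(-,x)$, and it is enough to find a supremum of $\phi_Z$ for a fixed $Z$.

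\textbf{Step 1}. There is a weight $\theta\leq\phi_Z$ that has a supremum and satisfies:
\begin{enumerate}[(i)]
\item $\theta(x)\neq\emptyset$ for all $x\in Z$;
\item for each $p\in U$, the set $\theta[p]$ has an upper bound in $Z\cap\phi[p]$.
\end{enumerate}
For nonempty finite $\si\subseteq Z$, choose $z_\si\in Z$ recursively such that $z_{\{x\}}=x$ and $\bbA(z_\tau,z_\si)\in\CU$ for all $\tau\subseteq\si$. This can be done: the sets $\phi(z_\tau)$, $\tau\subsetneq\si$, have a common point $p$, and any upper bound of these $z_\tau$ in $Z\cap\phi[p]$ will serve, since nonempty open sets belong to $\CU$. Apply goodness to
$$f(\si)=\bigcap\{\phi(z_\tau)\cap\bbA(z_\rho,z_\tau)\mid\emptyset\neq\rho\subseteq\tau\subseteq\si\}.$$
By regularity we may shrink the resulting sets $V_x\in\CU$ to a point-finite family. With $V_\si=\bigcap_{x\in\si}V_x$, put
$$\theta=\bv_\si V_\si\wedge\bbA(-,z_\si).$$
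Since $V_\si\cap V_\tau=V_{\si\cup\tau}\subseteq f(\si\cup\tau)$, the join over the subsets of any fixed finite subset of $Z$ is flat by \eqref{frame flat}. It has a supremum by Theorem \ref{chain}, and hence so does $\theta$. Condition (i) holds because $V_x\subseteq\theta(x)$. For (ii), let $\si=\{x\mid p\in V_x\}$. If $\si$ is empty then so is $\theta[p]$, and otherwise $z_\si$ is an upper bound.

\textbf{Step 2}. For a finite $F\subseteq U$ and a family $w=\{w_p\}_{p\in F}$ of upper bounds as in (ii), put
$$\theta_w(x)=(\theta(x)\setminus F)\cup\{p\in F\mid x\leq_pw_p\}.$$
Then $\theta\leq\theta_w\leq\phi_Z$. We show by induction on $|F|$ that $\theta_w$ is a weight with a supremum. Let $p\in F$, let $\eta$ be the weight belonging to the restriction of $w$ to $F\setminus\{p\}$, and let $N=\theta(w_p)\cup\{p\}$. The set $N$ is open by (i), and $(N\setminus\{p\})\wedge\bbA(-,w_p)\leq\theta\leq\eta$. Therefore
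$$\theta_w=\big((I\setminus\{p\})\wedge\eta\big)\vee\big(N\wedge\bbA(-,w_p)\big),$$
and the two weights on the right form a chain. This completes the induction. Since each $Z\cap\phi[p]$ is directed, the weights $\theta_w$ form a directed set with join $\phi_Z$. So $\phi_Z$ has a supremum.

\textbf{Necessity}. Suppose that $\CU$ is not good, and let $g_\alpha:I\lra T$, $\alpha<\lam$, represent a sequence as in Theorem \ref{treetops}. Take a point-finite family $\{R_\alpha\}_{\alpha<\lam}$ in $\CU$, and let $h(p)$ be the largest $\alpha$ with $p\in R_\alpha$, or $0$ if there is none. Adjoin a new top element $\top$ to $T$ and put
$$g'_\alpha(p)=\begin{cases}g_\alpha(p),&\alpha\leq h(p),\\ \top,&\alpha>h(p).\end{cases}$$
Let $\bbA_0=\lam$, with $\bbA(\alpha,\beta)=\{p\mid g'_\alpha(p)\leq g'_\beta(p)\}$ for $\alpha\leq\beta$ and $\bbA(\alpha,\beta)=\emptyset$ for $\alpha>\beta$. As $g'_\alpha=g_\alpha$ on $R_\alpha$, we have $\bbA(\alpha,\beta)\in\CU$ for $\alpha\leq\beta$, so $\bbA$ is an ordered fuzzy set valued in $\Omega_\CU$. The weight $\phi$ with constant value $I$ is flat, because $\alpha,\beta\leq_p\gamma$ whenever $\gamma>\max\{\alpha,\beta,h(p)\}$.

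Let $\bbS$ be the set of flat weights $\theta$ such that $\theta(\alpha)=\emptyset$ for all sufficiently large $\alpha<\lam$. It contains every $\bbA(-,\alpha)$, is closed under the operations $V\wedge-$, and has no member above $\phi$. By Lemma \ref{majorant}, it remains to prove that $\bbS$ is closed under joins of chains.

Let $\theta$ be the join of a chain in $\bbS$. At each point $p$ the lower sets determined by the members of the chain are totally ordered by inclusion, so $\theta$ is flat. Suppose that $\theta\notin\bbS$. Since $\theta(\beta)\cap\bbA(\alpha,\beta)\subseteq\theta(\alpha)$, it follows that $\theta(\alpha)\neq\emptyset$ for all $\alpha$. For each $\alpha$, choose a member $\theta_\alpha$ of the chain with $\theta_\alpha(\alpha)\neq\emptyset$, and an ordinal $b(\alpha)<\lam$ such that $\theta_\alpha(\gamma)=\emptyset$ for all $\gamma>b(\alpha)$. The sets
$$V_\alpha=\theta_\alpha(\alpha)\cap R_\alpha\cap R_{b(\alpha)}$$
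belong to $\CU$ and form a point-finite family.

Let $p\in I$, and suppose that the finite set $\si=\{\alpha\mid p\in V_\alpha\}$ is nonempty. Choose $\beta\in\si$ with $\theta_\beta[p]$ largest. This set contains $\si$ and is directed, so it contains some $\gamma$ with $\alpha\leq_p\gamma$ for all $\alpha\in\si$. Then
$$\alpha\leq\gamma\leq b(\beta)\leq h(p),$$
and hence $g_\alpha(p)\leq g_\gamma(p)$ in $T$, for all $\alpha\in\si$. Put $g(p)=g_\gamma(p)$; if $\si$ is empty, choose $g(p)\in T$ arbitrarily. Now $g_\alpha\leq g$ on $V_\alpha$ for every $\alpha$. So $g$ represents an upper bound of the sequence in $T^I/\CU$, a contradiction.
\end{proof}

\begin{cor}
There is a complete BL-algebra that is not Markowsky.
\end{cor}
\begin{proof}
It is well known that some regular ultrafilters are not good. For instance, let $\CV$ be a regular ultrafilter on $\kappa=2^{\aleph_0}$ and $\mathcal W$ a nonprincipal ultrafilter on $\omega$. Let $\CU$ consist of the sets $S\subseteq\kappa\times\omega$ with $\{n\mid\{i\mid(i,n)\in S\}\in\CV\}\in\mathcal W$. Then $\CU$ is regular, and the ultraproduct $\prod_{(i,n)}\{0,\dots,n\}/\CU\cong\prod_n\{0,\dots,n\}/\mathcal W$ is infinite of size at most $\kappa$. If $\CU$ were good, this ultraproduct would be $\kappa^+$-saturated \cite[Theorem 6.1.8]{CK}, which is impossible.
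\end{proof}

On the other hand, every infinite set carries a good regular ultrafilter \cite{Kunen}, so both alternatives in Theorem \ref{good} occur on the same index set.

\section{Concluding remarks}
For continuous t-norms, the gap between the approach by nets and the approach by ideals is now described completely: it consists of the zero weight, the restrictions and the patches. Beyond t-norms, the gap need not be finitary. It fails to be so over the Hilbert cube for a reason of dimension, over a countable completely distributive frame because minimal upper bounds can be iterated without end, and over some G\"odel algebras because ultrapowers need not be saturated. This bears out the expectation of Li, Lai and Zhang \cite{LLZ} that completeness of ordered fuzzy sets reflects the structure of the truth values.

We have not found a criterion that covers all frames. By Theorems \ref{C}, \ref{RB} and \ref{good}, it would have to generalize property C, RB-domains and good ultrafilters at once. For quantales, Theorem \ref{t-norm} suggests a reduction to frames.

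\begin{ques}
Is a commutative divisible quantale Markowsky whenever its frame of idempotent elements is Markowsky?
\end{ques}

\begin{thebibliography}{99}
\bibitem{AG} D.F. Addis, J.H. Gresham, A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem, Fund. Math. 101 (1978) 195--205.
\bibitem{APS} R. Antoine, F. Perera, L. Santiago, Pullbacks, $C(X)$-algebras, and their Cuntz semigroup, J. Funct. Anal. 260 (2011) 2844--2880.
\bibitem{Bauer} A. Bauer, On the failure of fixed-point theorems for chain-complete lattices in the effective topos, Theoret. Comput. Sci. 430 (2012) 43--50.
\bibitem{BL} A. Bauer, P.L. Lumsdaine, On the Bourbaki--Witt principle in toposes, Math. Proc. Cambridge Philos. Soc. 155 (2013) 87--99.
\bibitem{Bell} J.L. Bell, Zorn's lemma and complete Boolean algebras in intuitionistic type theories, J. Symbolic Logic 62 (1997) 1265--1279.
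\bibitem{BBR} M.M. Bonsangue, F. van Breugel, J.J.M.M. Rutten, Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding, Theoret. Comput. Sci. 193 (1998) 1--51.
\bibitem{BC} F. Borceux, R. Cruciani, Skew $\Omega$-sets coincide with $\Omega$-posets, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 39 (1998) 205--220.
\bibitem{CK} C.C. Chang, H.J. Keisler, Model Theory, third ed., North-Holland, 1990.
\bibitem{CKL} Y. Chen, H. Kou, Z. Lyu, FS-domains are not always RB-domains, arXiv:2607.00568.
\bibitem{Cohn} P.M. Cohn, Universal Algebra, Harper and Row, 1965.
\bibitem{Engelking} R. Engelking, Theory of Dimensions, Finite and Infinite, Heldermann, 1995.
\bibitem{Gierz} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
\bibitem{Hajek} P. H\'ajek, Metamathematics of Fuzzy Logic, Kluwer, 1998.
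\bibitem{Haver} W.E. Haver, A covering property for metric spaces, in: Topology Conference, Lecture Notes in Math. 375, Springer, 1974, pp. 108--113.
\bibitem{HK} U. H\"ohle, T. Kubiak, A non-commutative and non-idempotent theory of quantale sets, Fuzzy Sets Syst. 166 (2011) 1--43.
\bibitem{Iwamura} T. Iwamura, A lemma on directed sets (in Japanese), Zenkoku Shijo Sugaku Danwakai 262 (1944) 107--111.
\bibitem{Jung} A. Jung, Cartesian Closed Categories of Domains, CWI Tract 66, Amsterdam, 1989.
\bibitem{Keisler} H.J. Keisler, Good ideals in fields of sets, Ann. of Math. 79 (1964) 338--359.
\bibitem{Kunen} K. Kunen, Ultrafilters and independent sets, Trans. Amer. Math. Soc. 172 (1972) 299--306.
\bibitem{LT} S. Lack, G. Tendas, Flat vs. filtered colimits in the enriched context, Adv. Math. 404 (2022) 108381.
\bibitem{LZZ} H. Lai, D. Zhang, G. Zhang, A comparative study of ideals in fuzzy orders, Fuzzy Sets Syst. 382 (2020) 1--28.
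\bibitem{LLZ} W. Li, H. Lai, D. Zhang, Yoneda completeness and flat completeness of ordered fuzzy sets, Fuzzy Sets Syst. 313 (2017) 1--24; arXiv:1607.03212.
\bibitem{LHS} M. Liu, S. Han, I. Stubbe, Ideals and continuity for quantaloid-enriched categories, arXiv:2304.14128.
\bibitem{LL} W. Luan, Q. Li, Function spaces, web spaces, and Lawson-compactness in domain theory, arXiv:2609.11671.
\bibitem{MS} M. Malliaris, S. Shelah, Cofinality spectrum theorems in model theory, set theory, and general topology, J. Amer. Math. Soc. 29 (2016) 237--297.
\bibitem{Markowsky} G. Markowsky, Chain-complete posets and directed sets with applications, Algebra Universalis 6 (1976) 53--68.
\bibitem{PZ} Q. Pu, D. Zhang, Preordered sets valued in a GL-monoid, Fuzzy Sets Syst. 187 (2012) 1--32.
\bibitem{Stubbe} I. Stubbe, An introduction to quantaloid-enriched categories, Fuzzy Sets Syst. 256 (2014) 95--116.
\bibitem{TLZ} Y. Tao, H. Lai, D. Zhang, Quantale-valued preorders: globalization and cocompleteness, Fuzzy Sets Syst. 256 (2014) 236--251.
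\bibitem{Uspenskij} V.V. Uspenskij, A selection theorem for $C$-spaces, Topology Appl. 85 (1998) 351--374.
\bibitem{Vickers} S. Vickers, Localic completion of generalized metric spaces I, Theory Appl. Categ. 14 (2005) 328--356.
\bibitem{Wagner} K.R. Wagner, Liminf convergence in $\Omega$-categories, Theoret. Comput. Sci. 184 (1997) 61--104.
\end{thebibliography}

\end{document}
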